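# Paramodular Borcherds products and Hecke eigenforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for each level $N$, only finitely many holomorphic Borcherds products for the paramodular group $K(N)$ are Hecke eigenforms. More strongly, the number of eigenforms needed to express a Borcherds product tends to infinity with its weight. It follows that, up to scalars, all but finitely many eigenforms of level $N$ vanish on a surface that is not a Humbert surface. The proof turns a Hecke relation into a unit equation on a modular curve.

## §1. Introduction.

In 1985, D. Dummit, H. Kisilevsky and J. McKay [4] determined the finitely many eta products with multiplicative coefficients, and Y. Martin [10] later treated eta quotients. These rare forms possess both an infinite product expansion and an Euler product. In degree two, the role of the eta quotients is played by the products of R. Borcherds [1], and we ask how often such a product can be a Hecke eigenform. For $N\in\mathbb N$, we work with the paramodular group

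$$
K(N)=\operatorname{Sp}_4(\mathbb Q)\cap
\begin{pmatrix}
*&N*&*&*\\ *&*&*&*/N\\ *&N*&*&*\\ N*&N*&N*&*
\end{pmatrix},\qquad *\in\mathbb Z,
$$

and with its spaces $M_k(K(N))$ of Siegel modular forms of weight $k$. Our Borcherds products are holomorphic, of positive weight and trivial character, and have leading coefficient one; see Definition 4.1.

Examples do exist. Igusa's forms $\chi_{10}$ and $\chi_{35}$ for $K(1)=\operatorname{Sp}_4(\mathbb Z)$ are both eigenforms and Borcherds products [6]. So is the antisymmetric nonlift of weight two and level $587$, see [8]. We show that such forms are sporadic.

**1.1 Theorem.** *For each $N$, only finitely many Borcherds products in $\bigcup_k M_k(K(N))$ are Hecke eigenforms.*

One Hecke operator suffices, and eigenforms may be replaced by sums of boundedly many eigenforms.

**1.2 Theorem.** *Let $N,s\in\mathbb N$ and let $p\nmid N$ be prime. There are only finitely many Borcherds products $\Psi$ for $K(N)$ such that*
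$$
\Psi,\ \Psi|T(p),\ \dots,\ \Psi|T(p)^s
$$
*are linearly dependent.*

**1.3 Corollary.** *For each $N$, there are only finitely many lines of Hecke eigenforms for $K(N)$ whose divisors are supported on Humbert surfaces.*

The closest earlier result is due to B. Heim and A. Murase [9]. They proved that in level one $\chi_{10}$ is the only Borcherds product that is a Saito–Kurokawa lift, which settles the question for the eigenforms of level one that are lifts. V. Gritsenko, C. Poor and D. Yuen [7] constructed infinite families of forms, of varying level, that are both Borcherds products and Gritsenko lifts. C. Poor, J. Shurman and D. Yuen [11] gave an algorithm that finds all cuspidal Borcherds products of a given weight and level. We know of no earlier finiteness result that applies to nonlift eigenforms in all weights. Our bound on the weight depends on $N$ and is not explicit, so we do not obtain a list of the exceptions.

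The method is as follows. The first nonzero Fourier–Jacobi coefficient of a Borcherds product $\Psi$ of weight $k$ is a theta block $\phi$, and the later coefficients are $\phi E_1,\phi E_2,\dots$ for Jacobi forms $E_j$ of weight zero. At a torsion point, $\phi$ becomes a modular unit of weight $k$. For bounded $j$, the factor $E_j$ becomes a modular function with only $O(k^{2/3})$ zeros per fundamental domain of $\operatorname{SL}_2(\mathbb Z)$. A Hecke relation for $\Psi$ thus gives a vanishing sum of functions with few distinct zeros, and a theorem of W. Brownawell and D. Masser bounds the degrees of their ratios. On the other hand, one of these ratios has degree at least proportional to $k$. The main difficulty is to prevent the sum from splitting into subsums that omit this ratio.

Section 3 extracts the vanishing sum from a Hecke relation, provided that a certain Jacobi form is nonzero. Section 4 supplies the Fourier coefficient that guarantees this. Section 5 bounds the weight, and section 6 completes the proofs.

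## §2. Notation.

Let $e(z)=e^{2\pi iz}$. For $\left(\begin{smallmatrix}\tau&z\\ z&\omega\end{smallmatrix}\right)$ in the Siegel upper half space $\mathcal H_2$, set $q=e(\tau)$, $\zeta=e(z)$ and $t=e(N\omega)$. A form $F\in M_k(K(N))$ has expansions
$$
F=\sum_{n,r,m}a(n,r,m)\,q^n\zeta^rt^m=\sum_{m\ge0}\phi_m(\tau,z)\,t^m ,
$$
where $\phi_m$ lies in the space $J_{k,Nm}$ of Jacobi forms of weight $k$ and index $Nm$. Coefficients with a nonintegral argument are zero. We identify $(n,r,m)$ with the binary form $T=nx^2+rxy+Nmy^2$. Then $a(T\circ U)=a(T)$ for $U$ in $\Gamma^0(N)$, the subgroup of $\operatorname{SL}_2(\mathbb Z)$ with upper right entry divisible by $N$.

Let $J^!_{k,m}$ be the space of weakly holomorphic Jacobi forms. For $f\in J^!_{k,m}$ and a row vector $X=(\alpha,\beta)\in\mathbb Q^2$, define the specialization
$$
f_X(\tau)=q^{m\alpha^2}f(\tau,\alpha\tau+\beta).
$$
By [5, Theorems 1.3 and 1.4], $f_X$ is a weakly holomorphic modular form of weight $k$ for some principal congruence subgroup. For $\sigma\in\operatorname{SL}_2(\mathbb Z)$, the form $f_X|_k\sigma$ is a nonzero constant times $f_{X\sigma}$.

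For a nonzero meromorphic modular form $u$, let $\operatorname{ord}_\sigma u\in\mathbb Q$ be the least exponent of $q$ in $u|\sigma$. We omit $\sigma$ when it is the identity. Finally, $\eta$ is the Dedekind eta function and
$$
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1}).
$$

## §3. Hecke Operators.

Fix a prime $p\nmid N$. The action of $T(p)$ on Fourier coefficients is recorded in [12, §3]. In our coordinates, the coefficient of $F|T(p)$ at $(n,r,m)$ is
$$
\begin{aligned}
&a(pn,pr,pm)+p^{k-2}a(pn,r,m/p)\\
&\quad+p^{k-2}\sum_{h=0}^{p-1}a\!\left(\frac{n+rh+Nmh^2}{p},\,r+2Nmh,\,pm\right)
+p^{2k-3}a(n/p,r/p,m/p).
\end{aligned}\tag{3.1}
$$
Therefore the coefficient of $t^m$ in $F|T(p)$ is the following sum of $(p+1)^2$ terms, where $b$ and $h$ run from $0$ to $p-1$:
$$
\begin{aligned}
&p^{-2}\sum_{b,h}\phi_{pm}\!\left(\frac{\tau+b}{p},\frac{z+h}{p}\right)
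+p^{k-3}\sum_b\phi_{m/p}\!\left(\frac{\tau+b}{p},z\right)\\
&\quad+p^{k-2}\sum_h q^{Nmh^2}\zeta^{-2Nmh}\phi_{pm}(p\tau,z-h\tau)
+p^{2k-3}\phi_{m/p}(p\tau,pz).
\end{aligned}\tag{3.2}
$$
We need two nonvanishing lemmas.

**3.3 Lemma.** *Let $F\in M_k(K(N))$ be nonzero and let $Q>1$ be a power of $p$. Then $\phi_M\ne0$ for some multiple $M\ge0$ of $Q$.*

*Proof.* Suppose not. Let $T$ have a zero modulo $Q$ at a vector that is nonzero modulo $p$. Some $U\in\Gamma^0(N)$ has its second column congruent to this vector modulo $Q$, and so $a(T)=a(T\circ U)=0$.

The binary forms over $\mathbb Z_p$ without such a zero make up a compact set on which the discriminant does not vanish. Thus the $p$-adic valuation of the discriminant has a finite maximum $\nu$ on the support of $F$, attained at some $T_0$. By (3.1), this valuation is at most $\nu+2$ on the support of $F|T(p)$, and the coefficient of $F|T(p)$ at $pT_0$ is $p^{2k-3}a(T_0)\ne0$. Inductively, the maximum for $F|T(p)^i$ is exactly $\nu+2i$. These forms are then linearly independent, which contradicts $\dim M_k(K(N))<\infty$. ∎

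**3.4 Lemma.** *Let $f\in J_{k,m}$ be nonzero, with $p^{2s}\mid m$. Then $f$ has a nonzero coefficient at some $q^n\zeta^r$ with $p^s\mid r$.*

*Proof.* For $(\lambda,\mu)\in p^{-s}\mathbb Z^2$, consider the operator
$$
f\mapsto q^{m\lambda^2}\zeta^{2m\lambda}f(\tau,z+\lambda\tau+\mu).
$$
Since $p^{2s}\mid m$, these operators define an action of $G=(p^{-s}\mathbb Z/\mathbb Z)^2$ on the span of the translates of $f$. This action is normalized by $\operatorname{SL}_2(\mathbb Z)$, which acts on $G$ in the standard way [5, Theorem 1.4].

Decompose $f$ according to the characters of $G$. Because $f$ is fixed by $\operatorname{SL}_2(\mathbb Z)$, the characters that occur form a nonempty union of orbits. Each orbit contains a character that is trivial on the subgroup $\lambda=0$. Hence the average of $f(\tau,z+\mu)$ over $\mu\in p^{-s}\mathbb Z/\mathbb Z$ is nonzero, as asserted. ∎

For $F\in M_k(K(N))$ and a multiple $M\ge0$ of $p^{2s}$, define
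$$
\Phi_M(\tau,z)=\sum_{i=0}^s\binom si p^{i(k-2)}\phi_{M/p^{2i}}(\tau,p^iz)\ \in J_{k,NM}.\tag{3.5}
$$
For an integral matrix $g=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a,d>0$ and $ad\mid p^s$, set
$$
\rho(g)=\frac{\gcd(b,d)^2}{ad}.
$$
This is an integral power of $p$ and is at most $p^s$. We have $\rho(g)=p^s$ if and only if $d=p^s$ and $p^s\mid b$.

**3.6 Proposition.** *Let $F\in M_k(K(N))$ be annihilated by a monic polynomial of degree $s$ in $T(p)$. Let $p^{2s}\mid M$ and assume $\Phi_M\ne0$. For every sufficiently large prime $\ell$ there is a relation $\sum_\nu u_\nu=0$, with at most $R=2(p+1)^{2s}$ nonzero terms*
$$
u_\nu(\tau)=c_\nu\,(\phi_{M_\nu})_{X_\nu}(g_\nu\tau),\qquad c_\nu\in\mathbb C,
$$
*that has the following properties:*

1. *$M_\nu\le M$, and $g_\nu$ is integral and upper triangular, with positive diagonal and $\det g_\nu\mid p^s$.*
2. *$X_\nu g_\nu$ lies in $\ell^{-1}p^{-s}\mathbb Z^2$ but not in $\mathbb Z[1/p]^2$.*
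3. *The terms with $\rho(g_\nu)=p^s$ have a nonzero sum.*

*Proof.* Specialize (3.2) at $X=(\alpha,\beta)$. Each term becomes a constant times $(\phi_{m'})_{X'}(g\tau)$, according to the following table.

| Sum in (3.2) | $m'$ | $g$ | $X'$ |
|---|---|---|---|
| first | $pm$ | $\left(\begin{smallmatrix}1&b\\0&p\end{smallmatrix}\right)$ | $(\alpha,\ (\beta+h-\alpha b)/p)$ |
| second | $m/p$ | $\left(\begin{smallmatrix}1&b\\0&p\end{smallmatrix}\right)$ | $(p\alpha,\ \beta-\alpha b)$ |
| third | $pm$ | $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ | $((\alpha-h)/p,\ \beta)$ |
| fourth | $m/p$ | $\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$ | $(\alpha,\ p\beta)$ |

In each row, $X'g$ is congruent to $X$ or $pX$ modulo $\mathbb Z^2$, and the denominator of $X'$ divides $p$ times that of $X$.

Set $m=M/p^s$ and take the coefficient of $t^m$ in the polynomial relation for $F$. Expand it by repeated use of (3.2), specialize at $X=(0,1/\ell)$ with $\ell\ne p$, and discard the zero terms. At most $\sum_{i\le s}(p+1)^{2i}\le R$ terms remain, and the table gives (1) and (2).

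A term has $\rho(g)=p^s$ exactly when it comes from $T(p)^s$ and each of its $s$ steps uses the first or second sum with $b=0$. Indeed, these two sums produce the matrices $\left(\begin{smallmatrix}1&b\\0&p^s\end{smallmatrix}\right)$ with $b=b_1+pb_2+\dots+p^{s-1}b_s<p^s$.

The terms of (3.2) with $b=0$ add up to
$$
p^{-1}\sum_{n,r}\bigl(a(n,pr,pm)+p^{k-2}a(n,r,m/p)\bigr)q^{n/p}\zeta^r.
$$
Since $p^s\mid m$, repeating this operation $s$ times gives
$$
p^{-s}\sum_{n,r}\ \sum_{i=0}^s\binom si p^{i(k-2)}a(n,p^{s-i}r,M/p^{2i})\ q^{n/p^s}\zeta^r .
$$
The inner sum is the coefficient of $q^n\zeta^{p^sr}$ in $\Phi_M$, so this series is nonzero by Lemma 3.4. The coefficient of some power of $q$ is a nonzero Laurent polynomial in $\zeta$. It does not vanish at $e(1/\ell)$ for large $\ell$, and this proves (3). ∎

## §4. Borcherds Products.

Let $\psi=\sum c(n,r)q^n\zeta^r\in J^!_{0,N}$. The coefficient $c(n,r)$ depends only on $r^2-4Nn$ and on $r$ modulo $2N$. We call it *singular* if $r^2-4Nn>0$. Since $J_{0,N}=\{0\}$, the singular coefficients determine $\psi$. For $\psi\neq0$, set
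$$
\delta=\max\left\{\frac{r^2-4Nn}{4N}:c(n,r)\ne0\right\}>0 .
$$
With the index raising operators $V_m$ of [5], define $E_j\in J^!_{0,Nj}$ by
$$
\sum_{j\ge0}E_jt^j=\exp\Bigl(-\sum_{m\ge1}(\psi|V_m)t^m\Bigr)=\prod_{m\ge1}\ \prod_{n,r\in\mathbb Z}(1-q^n\zeta^rt^m)^{c(nm,r)}.
$$

**4.1 Definition.** *A form $\Psi\in M_k(K(N))$ with $k>0$ is a Borcherds product if, for some $\psi\in J^!_{0,N}$ with integral singular coefficients and with $c(0,0)=2k$, we have*
$$
\Psi=\phi\,t^C\sum_{j\ge0}E_jt^j,\qquad
\phi=\eta^{2k}\prod_{r\ge1}\left(\frac{\vartheta(\tau,rz)}{\eta(\tau)}\right)^{c(0,r)},\qquad
C=\frac1{4N}\sum_rr^2c(0,r).
$$

This is the construction of [1, Theorem 13.3] in the form given by V. Gritsenko and V. Nikulin [6, Theorem 2.1]; see also [7]. We use two facts from their work. First, for $r^2-4Nn>0$, the order of $\Psi$ along the surface $n\tau+rz+N\omega=0$ in $\mathcal H_2$ is
$$
\mu(n,r)=\sum_{h\ge1}c(h^2n,hr).\tag{4.2}
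$$
In particular $\mu(n,r)\ge0$. Second, the order $A=\frac1{24}\sum_rc(0,r)$ of $\phi$ in $q$ satisfies
$$
A-C=\sum_{a,b\ge1}\ \sum_{r}a\,c(-ab,r).\tag{4.3}
$$
This identity expresses the vanishing of the constant term of a weakly holomorphic form of weight two, obtained from the Taylor expansion of $\psi$ at $z=0$.

For $x\in\mathbb R$, call $n+rx+Nmx^2$ the *cost* of the monomial $q^n\zeta^rt^m$. Costs add under multiplication. If $m\geq1$ and $c(nm,r)\ne0$, then
$$
n+rx+Nmx^2=\frac1m\bigl(nm+r(mx)+N(mx)^2\bigr)\ge-\frac\delta m.\tag{4.4}
$$
Consequently, for every $X\in\mathbb Q^2$ with $(E_j)_X\ne0$, we have
$$
\operatorname{ord}\,(E_j)_X\ge-j\delta.\tag{4.5}
$$

**4.6 Lemma.** *A Borcherds product $\Psi$ and its forms $E_j$ have integral Fourier coefficients, and $\phi$ is a unit in $\mathbb Z((\zeta^{-1}))((q))$.*

*Proof.* The product expansion of $\vartheta$ gives the assertion about $\phi$.

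After multiplication by a power of $\eta^{24}$, the form $\psi$ becomes a weak Jacobi form. The spaces of weak Jacobi forms of even weight have bases with integral coefficients [5, Theorem 9.3]. Since $\psi$ is determined by its integral singular coefficients, some positive multiple $h\psi$ is integral. Thus $\Psi$ is rational and $\Psi^h$ is integral.

A Siegel modular form with rational coefficients has bounded denominators [13]. Let $d$ be the least common denominator for $\Psi$. If a prime divides $d$, then the reduction of $d\Psi$ modulo that prime is nonzero and has $h$-th power zero. This is impossible in an integral domain, so $d=1$. Finally, $E_j=\phi_{C+j}/\phi$ is integral. ∎

**4.7 Lemma.** *A Borcherds product of weight $k$ for $K(N)$ has $\delta\ll_Nk^{2/3}$, and its singular coefficients satisfy $c(n,r)\ll_Nk^2$. In particular, there are only finitely many Borcherds products of each weight.*

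*Proof.* Choose a neat subgroup of finite index in $K(N)$. Its modular forms of some weight $k_0$ embed its Satake compactification in projective space. The form $\Psi^{k_0}$ is a section of $\mathcal O(k)$, so its divisor has degree $O_N(k)$. Every component has degree at least one, and hence
$$
0\le\mu(n,r)\ll_Nk.
$$
In particular, $12A=k+\mu(0,1)\ll_Nk$.

Let $\varphi$ be Euler's function and write $d=\gcd(a,b,r)$. Using $a=\sum_{h\mid d}(a/h)\,\varphi(d/h)/(d/h)$, we regroup (4.3) as
$$
A-C=\sum_{a,b\ge1}\ \sum_r a\,\frac{\varphi(d)}d\,\mu(-ab,r).
$$
All terms are nonnegative and $C\ge0$. Keeping the terms with $b=1$, we obtain
$$
A\ge\sum_{n<0}\sum_r|n|\,\mu(n,r).
$$

Choose $(n_0,r_0)$ attaining the maximum in the definition of $\delta$. For $\lambda\in\mathbb Z$, set
$$
r_\lambda=r_0+2N\lambda,\qquad n_\lambda=-\delta+N\left(\lambda+\frac{r_0}{2N}\right)^2.\tag{4.8}
$$
By maximality, $\mu(n_\lambda,r_\lambda)=c(n_0,r_0)$, and this is a positive integer. If $\delta\ge2N$, then at least $\sqrt{\delta/2N}$ values of $\lambda$ have $n_\lambda\le-\delta/2$. Thus $\frac\delta2\sqrt{\delta/2N}\le A$, which bounds $\delta$.

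Möbius inversion of (4.2) expresses a singular coefficient as a sum of at most $\sqrt{4N\delta}$ terms of size $O_N(k)$. This gives the second bound. The last assertion follows because the singular coefficients determine $\psi$. ∎

The next proposition will show that the form $\Phi_M$ of (3.5) is nonzero for some $M$ close to $C$.

**4.9 Proposition.** *Let $Q>1$ be a power of a prime $p\nmid N$. There are constants $J$ and $\kappa$, depending only on $N$ and $Q$, with the following property. For every Borcherds product of weight $k$ for $K(N)$, there is a $j$ with $0\le j\le J$ and $Q\mid C+j$ such that $E_j$ has a nonzero coefficient of absolute value at most $(2k)^\kappa$.*

*Proof.* We treat small and large $\delta$ separately.

Suppose first that $\delta\le2NQ^2$. The forms $\psi\in J^!_{0,N}$ satisfying this bound, together with zero, make up a finite dimensional space $\mathcal V$. Finitely many singular coefficients serve as coordinates on $\mathcal V$, and each Fourier coefficient of each $E_j$ is a polynomial function on $\mathcal V$.

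For each residue class $j_0$ modulo $Q$, consider the ideal generated by the coefficients of all $E_j$ with $j\equiv j_0$. By the Hilbert basis theorem, finitely many of these coefficients generate it. Fix such a finite set for each class.

Given $\Psi$, take $j_0\equiv-C$. By Lemma 3.3, some $\phi_{C+j}=\phi E_j$ with $j\equiv j_0$ is nonzero. Hence one of the chosen polynomials does not vanish at $\psi$. Its index $j$ is bounded, and its value is polynomially bounded in $k$ by Lemma 4.7.

Suppose now that $\delta>2NQ^2$. Choose $0\le j<Q$ with $Q\mid C+j$. Take $(n_0,r_0)$ as in (4.8) and measure costs at $x=-r_0/2N$. To a monomial $q^n\zeta^rt^m$ with $m\geq1$ and $c(nm,r)\neq0$, assign the *price*
$$
\frac1m\,(\text{cost},\ r)\in\mathbb R^2,
$$
and order prices lexicographically. Call the monomial *cheap* if $m=1$ and its cost is less than $-\delta/2$. By (4.4), every other monomial has a price with first coordinate at least $-\delta/2$.

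There are finitely many cheap monomials and their prices are distinct. There are more than $Q$ of them, because $q^{n_\lambda}\zeta^{r_\lambda}t$ has cost $-\delta+N\lambda^2<-\delta/2$ for $0\le\lambda\le Q$. List them as $y_1,y_2,\dots$ in order of increasing price. Their exponents $c_i$ in the product are singular coefficients, hence nonzero integers. The factor $(1-y_i)^{c_i}$ contains $y_i^{e}$ for $0\le e\le c_i$ if $c_i>0$, and for all $e\ge0$ if $c_i<0$.

Form a term $\prod_i y_i^{e_i}$ of degree $j$ in $t$ by taking $y_1$ as often as possible, then $y_2$, and so on. To any term of degree $j$ in the expanded product, attach the ordered list of the $j$ prices of its constituents, counting a constituent of degree $m$ exactly $m$ times. The list of our term is entrywise minimal, and no other term has the same list. Its sum is therefore strictly smaller than that of every other term.

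This sum depends only on the resulting monomial, so no other term contributes to the monomial $\prod_i y_i^{e_i}$. Its coefficient in $E_jt^j$ is
$$
\pm\prod_i\binom{c_i}{e_i}\ne0 .
$$
The absolute value is at most $(Q+\max_i|c_i|)^Q$, and Lemma 4.7 completes the proof. ∎

## §5. Vanishing Sums.

We quote a slightly weakened form of the theorem on unit equations in function fields [2]; see also J. Voloch [14]. The degree of a nonzero meromorphic function is its number of zeros, counted with multiplicity.

**5.1 Theorem** (Brownawell, Masser)**.** *Let $S$ be a finite subset of a compact Riemann surface of genus $\gamma$. Let $h_1,\dots,h_n$ be nonzero meromorphic functions whose zeros and poles lie in $S$. Assume that $h_1+\dots+h_n=0$ and that no nonempty proper subsum vanishes. Then, for all $i$ and $j$,*
$$
\deg(h_i/h_j)\le n^2(|S|+2\gamma).
$$

We also need the classical formula for the order of a theta block at a torsion point. Let $\{x\}$ be the fractional part of $x$. For $\phi$ as in Definition 4.1, set
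$$
\theta(x)=\frac k{12}+\frac12\sum_{r\ge1}c(0,r)\left(\{rx\}^2-\{rx\}+\frac16\right).
$$
This is a continuous function on $\mathbb R/\mathbb Z$ with mean $k/12$.

**5.2 Lemma.** *Let $X=(\alpha,\beta)\in\mathbb Q^2$ satisfy $rX\notin\mathbb Z^2$ for every $r\ge1$ with $c(0,r)\ne0$. Then $\phi_X$ has no zeros in the upper half plane, and $\operatorname{ord}\phi_X=\theta(\alpha)$.*

*Proof.* For $(\alpha,\beta)\notin\mathbb Z^2$, the product expansion shows that $q^{\alpha^2/2}\vartheta(\tau,\alpha\tau+\beta)$ has no zeros and has order $\frac12(\{\alpha\}-\frac12)^2$. Apply this to each $rX$ and use $\operatorname{ord}\eta=1/24$. ∎

The following estimate is independent of the level.

**5.3 Proposition.** *Let $\Psi$ be a Borcherds product of weight $k$ that is annihilated by a monic polynomial of degree $s$ in $T(p)$. Let $M=C+j$, with $j\ge0$, be a multiple of $p^{2s}$ such that $\Phi_M\ne0$. Then, with $R=2(p+1)^{2s}$,*
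$$
k\le13\,p^{4s}\bigl(R^2+(R^3+2)\,p^sj\delta\bigr).
$$

*Proof.* Take a large prime $\ell$, exceeding every $r$ with $c(0,r)\ne0$, and take the relation $\sum u_\nu=0$ of Proposition 3.6. Each $M_\nu$ lies between $C$ and $C+j$. Thus $u_\nu=v_\nu w_\nu$, where
$$
v_\nu=\phi_{X_\nu}(g_\nu\tau),\qquad w_\nu=c_\nu\,(E_{M_\nu-C})_{X_\nu}(g_\nu\tau).
$$
By property (2), the order of $X_\nu$ modulo $\mathbb Z^2$ is divisible by $\ell$. Lemma 5.2 then shows that $v_\nu$ has no zeros in the upper half plane.

Choose a multiple $L$ of $\ell p^{2s}$ such that all $v_\nu$ and $w_\nu$ are modular for $\Gamma(L)$, of weights $k$ and $0$ respectively. Set $D=[\operatorname{SL}_2(\mathbb Z):\pm\Gamma(L)]$. The curve $X(L)$ has $D/L$ cusps, each of width $L$, and its genus $\gamma$ satisfies $2\gamma-2+D/L=D/6$.

For $\sigma\in\operatorname{SL}_2(\mathbb Z)$ with first column $\mathbf e$, let $a$ be the greatest common divisor of the entries of $g_\nu\mathbf e$. Then $a\mid\det g_\nu$, and
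$$
g_\nu\sigma=\sigma'\begin{pmatrix}a&*\\0&\det g_\nu/a\end{pmatrix}
$$
for some $\sigma'\in\operatorname{SL}_2(\mathbb Z)$ with first column $g_\nu\mathbf e/a$. From Lemma 5.2 and (4.5) we obtain
$$
\operatorname{ord}_\sigma v_\nu=\frac{a^2}{\det g_\nu}\,\theta\!\left(\frac{X_\nu g_\nu\mathbf e}{a}\right),\qquad
\operatorname{ord}_\sigma w_\nu\ge-p^sj\delta.\tag{5.4}
$$

We first derive an upper bound for a degree. The poles of $w_\nu$ are at the cusps, so $\deg w_\nu\le Dp^sj\delta$. Let $S$ consist of the cusps and the zeros of all the $w_\nu$. Then
$$
|S|+2\gamma\le D(1+Rp^sj\delta).
$$
Partition $\sum u_\nu$ into minimal vanishing subsums. By property (3), one of them contains a term with $\rho(g)=p^s$ and also a term with $\rho(g)\le p^{s-1}$. Number these terms $u_1$ and $u_2$. Divide this subsum by $v_1$ and apply Theorem 5.1 to get
$$
\begin{aligned}
\deg(v_1/v_2)&\le\deg(u_1/u_2)+\deg w_1+\deg w_2\\
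&\le D\bigl(R^2+(R^3+2)p^sj\delta\bigr).
\end{aligned}\tag{5.5}
$$

For a lower bound, we count zeros at the cusps. With the average taken over $\sigma\in\operatorname{SL}_2(\mathbb Z)/\Gamma(L)$, we have
$$
\deg(v_1/v_2)=D\cdot\operatorname{Avg}_\sigma\max\bigl(0,\ \operatorname{ord}_\sigma v_1-\operatorname{ord}_\sigma v_2\bigr).
$$
Restrict to those $\sigma$ with $\mathbf e\equiv\binom01$ modulo $p^{2s}$. They form a proportion at least $p^{-4s}$ of all $\sigma$. For these, $a$ is constant and $a^2/\det g_\nu=\rho(g_\nu)$. By the Chinese remainder theorem, $\mathbf e$ is still uniformly distributed over the nonzero vectors modulo $\ell$.

Property (2) now shows that $X_\nu g_\nu\mathbf e/a$ runs over a single coset of $\ell^{-1}\mathbb Z/\mathbb Z$ in $\mathbb R/\mathbb Z$. Each value occurs with frequency $\ell/(\ell^2-1)$ or $(\ell-1)/(\ell^2-1)$. Since $\theta$ is uniformly continuous with mean $k/12$, formula (5.4) shows that the restricted average of $\operatorname{ord}_\sigma v_\nu$ is
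$$
\rho(g_\nu)\,\frac k{12}+o(1)\qquad(\ell\to\infty),
$$
uniformly in $\nu$. Here $\Psi$ is fixed, and we may take $\ell$ as large as we please. Because $\rho(g_1)-\rho(g_2)\ge p^s-p^{s-1}\ge1$, large $\ell$ gives
$$
\deg(v_1/v_2)\ge Dp^{-4s}\,\frac k{13}.
$$
Comparing with (5.5) and cancelling $D$ proves the proposition. ∎

## §6. Finiteness.

*Proof of Theorem 1.2.* Let $\Psi$ be a Borcherds product of weight $k$ for which $\Psi,\dots,\Psi|T(p)^s$ are linearly dependent. Multiplying the relation by a scalar and a power of $T(p)$, we see that $\Psi$ is annihilated by a monic polynomial of degree $s$ in $T(p)$. By Lemma 4.7, it suffices to bound $k$ in terms of $N$, $p$ and $s$.

Apply Proposition 4.9 with $Q=p^{2s}$ to obtain $j\le J$, and set $M=C+j$. We may assume that $p^{k-2}>(2k)^\kappa$. Then $E_j$ has a coefficient that is not divisible by $p^{k-2}$. By (3.5) and Lemma 4.6,
$$
\Phi_M\equiv\phi_M=\phi E_j\pmod{p^{k-2}},
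$$
and $\phi$ is a unit in $\mathbb Z((\zeta^{-1}))((q))$. Therefore $\Phi_M\ne0$. Proposition 5.3 and Lemma 4.7 now give
$$
k\ll_{p,s}1+J\delta\ll_{N,p,s}k^{2/3},
$$
so that $k$ is bounded. ∎

*Proof of Theorem 1.1.* Choose a prime $p\nmid N$ and take $s=1$ in Theorem 1.2. ∎

*Proof of Corollary 1.3.* We use the converse theorem of J. Bruinier [3, Theorem 5.12]. It concerns an even lattice of signature $(2,l)$, with $l\ge3$, that splits two hyperbolic planes over $\mathbb Z$. It states that a modular form for the discriminant kernel whose divisor is a linear combination of Heegner divisors is a constant multiple of a Borcherds product.

The group $K(N)/\{\pm1\}$ is the discriminant kernel in $\operatorname{SO}^+$ for the sum of two hyperbolic planes and $\langle-2N\rangle$. By Eichler's criterion, the orbit of a primitive dual vector is determined by its norm and its class in the discriminant group. Hence every invariant divisor supported on Humbert surfaces is a linear combination of Heegner divisors.

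A form of positive weight with such a divisor is therefore a multiple of a Borcherds product. Its singular coefficients are integral by Möbius inversion of (4.2), and Theorem 1.1 applies. ∎

## References

[1] R. Borcherds, *Automorphic forms with singularities on Grassmannians*, Invent. Math. **132** (1998), 491–562.

[2] W. D. Brownawell and D. W. Masser, *Vanishing sums in function fields*, Math. Proc. Cambridge Philos. Soc. **100** (1986), 427–434.

[3] J. H. Bruinier, *Borcherds Products on O(2, l) and Chern Classes of Heegner Divisors*, Lecture Notes in Math. 1780, Springer, 2002.

[4] D. Dummit, H. Kisilevsky and J. McKay, *Multiplicative products of η-functions*, Contemp. Math. **45** (1985), 89–98.

[5] M. Eichler and D. Zagier, *The Theory of Jacobi Forms*, Progress in Math. 55, Birkhäuser, 1985.

[6] V. Gritsenko and V. Nikulin, *Automorphic forms and Lorentzian Kac–Moody algebras, Part II*, Internat. J. Math. **9** (1998), 201–275.

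[7] V. Gritsenko, C. Poor and D. S. Yuen, *Borcherds products everywhere*, J. Number Theory **148** (2015), 164–195.

[8] V. Gritsenko, C. Poor and D. S. Yuen, *Antisymmetric paramodular forms of weights 2 and 3*, Int. Math. Res. Not. (2020).

[9] B. Heim and A. Murase, *Additive and multiplicative lifting properties of the Igusa modular form*, in *L-Functions and Automorphic Forms*, Springer, 2017.

[10] Y. Martin, *Multiplicative η-quotients*, Trans. Amer. Math. Soc. **348** (1996), 4825–4856.

[11] C. Poor, J. Shurman and D. S. Yuen, *Finding all Borcherds product paramodular cusp forms of a given weight and level*, Math. Comp. **89** (2020).

[12] C. Poor and D. S. Yuen, *Paramodular cusp forms*, Math. Comp. **84** (2015), 1401–1438. Section numbers refer to the 2009 arXiv version.

[13] G. Shimura, *On the Fourier coefficients of modular forms of several variables*, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II (1975), 261–268.

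[14] J. F. Voloch, *Diagonal equations over function fields*, Bol. Soc. Brasil. Mat. **16** (1985), 29–39.
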